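\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}

\begin{document}

\title{On the uniqueness of the core of a braided fusion category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
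We give a short proof of the theorem of Drinfeld, Gelaki, Nikshych, and Ostrik that the core of a braided fusion category, together with its distinguished group of autoequivalences, is independent of the maximal Tannakian subcategory used to define it. The main step is to compute one double partial trace in both orders. The proof needs neither the double centralizer theorem, nor dimensions of fusion categories, nor equivariantization.

\medskip
{\em Mathematics Subject Classification (2020): 18M20, 18M15.}

{\em Keywords: Braided fusion category, Tannakian subcategory, core.}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The core of a braided fusion category was introduced in \cite{DGNO}. Its definition involves a choice, and the main theorem of that article says that the choice does not matter. Here we deduce this theorem from Tannaka duality and elementary representation theory of finite groups.

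\subsection{Terminology and notation}\label{terminology}

The ground field $k$ is algebraically closed and has characteristic $0$. We fix a braided fusion category $\C$ with braiding $c$ and omit associativity and unit constraints. It may be degenerate, and no pivotal structure is assumed.

The {\em monodromy} of $X,Y\in\C$ is $m_{X,Y}:=c_{Y,X}c_{X,Y}$. If it is the identity, one says that $X$ {\em centralizes} $Y$; this relation is symmetric. The objects centralizing all objects of a fusion subcategory $\E$ form a fusion subcategory $\E'$. We write $\E\vee\F$ for the fusion subcategory generated by $\E$ and $\F$.

A symmetric fusion category $\E$ is {\em Tannakian} if it has a {\em fiber functor}, i.e., a braided tensor functor $F:\E\to\Vect$. By Tannaka duality \cite[\S2]{DM}, the group $G$ of tensor automorphisms of $F$ is then finite, and $F$ lifts to a braided equivalence $\E\simeq\Rep(G)$. The notation $\E=\Rep(G)$ means that some $F$ has been chosen and that this equivalence is used as an identification.

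The {\em regular algebra} $A\in\E$ is the algebra of functions $G\to k$ with the action $(xa)(y)=a(x^{-1}y)$. Its minimal idempotents are denoted by $\delta_x$, $x\in G$. The right translations $(r_ga)(y)=a(yg)$ are automorphisms of $A$ as an algebra in $\E$.

\subsection{The core and the main theorem}

Let $\E=\Rep(G)\subset\C$ be a Tannakian subcategory. The $A$-modules in $\E'$ form a braided category, the de-equivariantization of Brugui\`eres \cite{Br} and M\"uger \cite{Mu1}. In \cite{DGNO} it is denoted by $\E'\bt_\E\Vect$. An element $g\in G$ acts on it by transporting module structures along $r_g$. Let
\[
\Gamma_\E\subset\Aut^{br}(\E'\bt_\E\Vect)
\]
be the image of $G$, where $\Aut^{br}$ stands for braided autoequivalences up to tensor isomorphism. For a maximal Tannakian subcategory $\E$, the pair $(\E'\bt_\E\Vect,\Gamma_\E)$ is the {\em core} of $\C$. By an {\em equivalence of pairs} we mean a braided equivalence of the categories that conjugates the first group onto the second.

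\begin{theorem}[{\cite[Theorems 5.9 and 5.11]{DGNO}}]\label{main}
Let $\E_1=\Rep(G_1)$ and $\E_2=\Rep(G_2)$ be Tannakian subcategories of $\C$, with arbitrary fiber functors. Assume that each of them is a maximal Tannakian subcategory of $\E_1\vee\E_2$. Then the pairs
\[
(\E_1'\bt_{\E_1}\Vect,\,\Gamma_{\E_1})\quad\text{and}\quad
(\E_2'\bt_{\E_2}\Vect,\,\Gamma_{\E_2})
\]
are equivalent. In particular, all maximal Tannakian subcategories of $\C$ give equivalent cores.
\end{theorem}

\subsection{Idea of the proof}

The following model case is only a motivation. Let $\C$ be pointed, given by a finite abelian group with a quadratic form, and let $b$ be the associated bicharacter. Then $\E_1,\E_2$ are isotropic subgroups $H_1,H_2$, and maximality gives $H_2\cap H_1^\perp\subset H_1$. The crux is to show that each coset $x+H_1$ with $x\in H_1^\perp$ meets $H_2^\perp$. This is seen by summing in the two possible orders:
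\[
|H_2|\cdot|(x+H_1)\cap H_2^\perp|
=\sum_{h_1\in H_1,\ h_2\in H_2}b(h_2,x+h_1)
=|H_1|\cdot|H_2\cap H_1^\perp|\neq0.
\]
In general we replace $b$ by the monodromy, and the sums by partial traces over the two regular algebras $A_1,A_2$. For $X\in\E_1'$ the resulting identity exhibits $X$ as a direct summand of $Y\ot A_1$ with $Y\in\E_1'\cap\E_2'$ (Proposition~\ref{key}). No trace over $X$ is taken. For this reason no notion of dimension in $\C$ is needed, and the only scalar that we have to invert is a positive rational number.

\subsection{Relation to earlier work}

\subsubsection{The known proof}
The only earlier proof of Theorem~\ref{main} known to us is the original one; later work on the core, such as \cite{Na,GN,Gr}, relies on \cite{DGNO}. That proof has the following ingredients.
\begin{enumerate}
\item[(a)] The modular law for fusion subcategories and the double centralizer theorem \cite[Lemma 5.6, Theorem 3.10]{DGNO}. The latter extends a theorem of M\"uger \cite{Mu2}. It rests on a non-pivotal handle slide lemma \cite[Appendix C]{DGNO} and on the positivity of squared norms from \cite{ENO}. (Shimizu \cite[Theorem 4.9]{Sh} obtained it differently, using Frobenius--Perron dimensions.)
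\item[(b)] An isomorphism theorem for de-equivariantizations, derived from the 2-equivalence between tensor categories with a $G$-action and tensor categories over $\Rep(G)$ \cite[\S4.2]{DGNO}.
\item[(c)] Properties of Tannakian categories, derived from Deligne's theorem on super fiber functors \cite{De2}.
\end{enumerate}
We use none of these. Two short computations (Propositions~\ref{projector} and \ref{key}) take the place of (a), an adjunction takes the place of (b), and the choice of a maximal ideal takes the place of (c).

\subsubsection{What is borrowed}
The plan of comparing both cores with modules in $\E_1'\cap\E_2'$, and the way maximality enters, come from \cite{DGNO}. Proposition~\ref{projector} is the Tannakian case of a known formula, see \cite[Lemma 2.13]{Mu2} and \cite[Proposition C.3]{DGNO}, where it is traced back to Altsch\"uler and Brugui\`eres. We prove it from the fact that the regular character is supported at $1$; the object $L$ in that proof is the coend of $\Rep(G)$, used as in \cite{Ly}. The exchange of traces in Proposition~\ref{key} is an operator version of the double sums of $S$-matrix entries in \cite[Theorem 3.2]{Mu2}. The lemmas of \S\ref{prelim} and the computation of morphisms in \S\ref{extension} are standard (for the latter, cf.\ \cite[Proposition 2.7]{Gr}). Obtaining a fiber functor from an algebra that trivializes all objects is Deligne's method \cite{De1}.

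A related equivalence is \cite[Theorem 5.20]{FFRS}, which compares local modules over the left and right centers of a Frobenius algebra. It assumes a ribbon structure and does not concern the groups $\Gamma_\E$.

\subsection{Organization}
Elementary facts about modules and regular algebras are collected in \S\ref{prelim}. The trace computations occupy \S\ref{traces}, and Theorem~\ref{main} is proved in \S\ref{proof}.

\section{Preliminaries}\label{prelim}

Algebras, subalgebras, and homomorphisms are unital, and modules are right modules.

\subsection{Extension of scalars}\label{scalars}

Let $\B\subset\C$ be a fusion subcategory and $R\in\B$ a commutative algebra centralizing $\B$. The $R$-modules in $\B$ form an abelian category $\B_R$ with tensor product $\ot_R$, unit object $R$, and braiding induced by $c$ \cite{P}. Thus $\E'\bt_\E\Vect=(\E')_A$.

Let $f:R\to S$ be a homomorphism of two such algebras. Exactly as for commutative rings, the functor
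\[
f_*:\B_R\to\B_S,\qquad M\mapsto M\ot_RS,
\]
is left adjoint to restriction, it is a tensor functor, and $(f'f)_*\simeq f'_*f_*$ as tensor functors. It is braided, because the $S$-module $f_*M\ot_Sf_*N\simeq f_*(M\ot_RN)$ is generated by the image of $M\ot N$, on which both braidings are induced by $c_{M,N}$. The unit $\be\to S$ gives the free module functor $X\mapsto X\ot S$.

If $f$ is invertible, $f_*$ is transport of structure. Let $\Gamma(\B,R)\subset\Aut^{br}(\B_R)$ be the group of classes of the functors $\sigma_*$, where $\sigma$ runs through the automorphisms of the algebra $R$. Up to equivalence, the pair $(\B_R,\Gamma(\B,R))$ depends only on $\B$ and the isomorphism class of $R$.

\subsection{The regular algebra}

\begin{lemma}\label{regular}
Let $A$ be the regular algebra of $\E=\Rep(G)\subset\C$.
\begin{enumerate}
\item[(i)] For $V\in\E$, the free module $V\ot A$ is isomorphic to $A^{\oplus\dim V}$.
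\item[(ii)] Any $A$-module $M$ in $\C$ is a direct summand of the free module $M\ot A$.
\item[(iii)] Any nonzero commutative algebra $R$ in $\E$ has a homomorphism to $A$.
\item[(iv)] If $B\subset A$ is a subalgebra in $\E$, then any homomorphism $f:B\to A$ of algebras in $\E$ is the restriction of some $r_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) View $V\ot A$ as the space of functions $\varphi:G\to V$. The $A$-linear substitution $\varphi(y)\mapsto y^{-1}\varphi(y)$ turns the action of $G$ into left translation.

(ii) The map $\delta_x\mapsto\delta_x\ot\delta_x$ is a bimodule section of the multiplication of $A$. Apply $M\ot_A-$ to it.

(iii) Choose a homomorphism of $k$-algebras $\varepsilon:R\to k$, and send $a\in R$ to the function $y\mapsto\varepsilon(y^{-1}a)$.

(iv) The subalgebra $B$ consists of the functions constant on the blocks of a partition of $G$. So its character $a\mapsto f(a)(1)$ is evaluation at some $g\in G$. Then $f(a)(y)=f(y^{-1}a)(1)=(y^{-1}a)(g)=a(yg)$.
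\end{proof}

\subsection{Joins of Tannakian subcategories}

\begin{lemma}\label{join}
If Tannakian subcategories $\E,\F\subset\C$ centralize each other, then $\E\vee\F$ is Tannakian.
\end{lemma}

\begin{proof}
The objects of $\cS:=\E\vee\F$ are the direct summands of the objects $V\ot W$ with $V\in\E$, $W\in\F$. Hence $\cS$ is symmetric. Choose regular algebras $A_\E$, $A_\F$, and let $R$ be the quotient of the commutative algebra $A_\E\ot A_\F\in\cS$ by a maximal proper ideal. The unit object $R$ of $\cS_R$ is simple, so its endomorphism algebra is $k$. Therefore the modules isomorphic to $R^{\oplus n}$, $n\ge0$, form a braided subcategory of $\cS_R$ which is equivalent to $\Vect$ and closed under direct summands.

The braided tensor functor $X\mapsto X\ot R$ maps $\E$ into this subcategory, by Lemma~\ref{regular}(i) and the formula $V\ot R\simeq(V\ot A_\E)\ot_{A_\E}R$. The same is true for $\F$, and hence for $\cS$. So $\cS$ has a fiber functor.
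\end{proof}

\section{Partial traces of the monodromy}\label{traces}

\subsection{Partial traces over a regular algebra}\label{rules}

Let $A$ be the regular algebra of $\E=\Rep(G)\subset\C$. Let $e:A\ot A\to\be$ be the bilinear form for which the $\delta_x$ are orthonormal, and let $i:\be\to A\ot A$ be given by $\sum_x\delta_x\ot\delta_x$. For morphisms $f:A\ot X\to A\ot Y$ and $h:X\ot A\to Y\ot A$ in $\C$, define morphisms $X\to Y$ by
\begin{align*}
\Tr^l_A(f)&:=(e\ot\id_Y)(\id_A\ot f)(i\ot\id_X),\\
\Tr^r_A(h)&:=(\id_Y\ot e)(h\ot\id_A)(\id_X\ot i).
\end{align*}
For $X,Y\in\E$ these are the partial traces of linear algebra. Two rules follow at once from the bifunctoriality of $\ot$. First, whatever does not involve the traced factor can be moved outside:
\[
\Tr^l_A\bigl((\id_A\ot u)(f\ot\id_Z)(\id_A\ot v)\bigr)=u\,(\Tr^l_A(f)\ot\id_Z)\,v,
\]
and similarly for $\Tr^r_A$. Second, if $A_1,A_2$ are regular algebras of any two Tannakian subcategories, then $\Tr^l_{A_2}$ and $\Tr^r_{A_1}$ commute on endomorphisms of $A_2\ot X\ot A_1$.

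We will also use the following consequences of the hexagon axioms:
\begin{align}
m_{X\ot Y,Z}&=(\id_X\ot c_{Z,Y})(m_{X,Z}\ot\id_Y)(\id_X\ot c_{Y,Z}),\label{hex1}\\
m_{X,Y\ot Z}&=(c_{Y,X}\ot\id_Z)(\id_Y\ot m_{X,Z})(c_{X,Y}\ot\id_Z).\label{hex2}
\end{align}

\subsection{One Tannakian subcategory}

For $Y\in\C$ let $P(Y)$ be the sum of the simple subobjects of $Y$ that lie in $\E'$. Let $\pi(Y):Y\to Y$ be the projector onto $P(Y)$ along the other isotypic components. The functor $P$ is exact, and any morphism from an object of $\E'$ to $Y$ factors through $P(Y)$.

\begin{proposition}\label{projector}
For all $Y\in\C$ one has
\[
\Tr^l_A(m_{A,Y})=|G|\,\pi(Y)=\Tr^r_A(m_{Y,A}).
\]
\end{proposition}

\begin{proof}
The second equality is the first one for $\C$ with the order of tensor factors reversed. Both sides of the first are natural in $Y$, so let $Y$ be simple. Then $\Tr^l_A(m_{A,Y})$ is a scalar $\omega$, and $\omega=|G|$ if $Y\in\E'$. It remains to show that $\omega\ne0$ implies $Y\in\E'$. We do this by proving, for all $V\in\E$, that
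\begin{equation}\label{absorb}
\omega\cdot m_{V,Y}=\Tr^l_A(m_{A\ot V,Y})=\omega\cdot\id_{V\ot Y}.
\end{equation}
The left equality follows from \eqref{hex1}.

For the right one, let $L\in\E$ be the space of functions on $G$ with the conjugation action. For $W\in\E$ let $\rho_W:W\to W\ot L$ send $w$ to the $W$-valued function $g\mapsto gw$. Matrix coefficients identify $L$ with $\bigoplus W^*\ot W$, the sum over the irreducible representations $W$, and for these $\rho_W=\coev_W\ot\id_W$. Let $\alpha:L\ot Y\to Y$ be the morphism with components $(\ev_W\ot\id_Y)(\id_{W^*}\ot m_{W,Y})$. Then
\begin{equation}\label{universal}
m_{W,Y}=(\id_W\ot\alpha)(\rho_W\ot\id_Y).
\end{equation}
This holds for irreducible $W$ by the duality axiom, and for all $W\in\E$ by naturality.

Let $\chi$ be the character of $A$, viewed as a morphism $\be\to L$. The map $\Tr^l_A(\rho_{A\ot V})$ sends $v\in V$ to the function $g\mapsto\chi(g)\,gv$. Since $\chi(g)=0$ for $g\ne1$, this map equals $\id_V\ot\chi$. Now \eqref{universal} with $W=A\ot V$ gives
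\[
\Tr^l_A(m_{A\ot V,Y})=\id_V\ot\bigl(\alpha\circ(\chi\ot\id_Y)\bigr).
\]
The case $V=\be$ shows that $\alpha\circ(\chi\ot\id_Y)=\omega$, and \eqref{absorb} follows.
\end{proof}

\begin{corollary}\label{linear}
If $N\in\E'$ and $Y\in\C$, then $P(N\ot Y)=N\ot P(Y)$.
\end{corollary}

\begin{proof}
By \eqref{hex1}, $m_{N\ot Y,A}=\id_N\ot m_{Y,A}$. Apply $\Tr^r_A$.
\end{proof}

\subsection{Two Tannakian subcategories}\label{two}

Let $\E_1=\Rep(G_1)$ and $\E_2=\Rep(G_2)$ be any Tannakian subcategories of $\C$. Write $A_j,P_j,\pi_j$ for the data attached to $\E_j$, and set
\[
B_1:=P_2(A_1)\subset A_1,\qquad B_2:=P_1(A_2)\subset A_2.
\]
Since $\E_1'$ and $\E_2'$ contain $\be$ and are closed under $\ot$, each $B_j$ is a subalgebra of $A_j$. In particular, the dimension $\dim B_2$ of the $G_2$-module $B_2$ is a positive integer.

\begin{proposition}\label{key}
If $X\in\C$ centralizes $B_2$, then
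\begin{equation}\label{retraction}
\Tr^r_{A_1}\bigl(\pi_2(X\ot A_1)\bigr)=\frac{|G_1|\dim B_2}{|G_2|}\cdot\id_X.
\end{equation}
Consequently, $X$ is a direct summand of $P_2(X\ot A_1)\ot A_1$.
\end{proposition}

\begin{proof}
Consider the endomorphism $f:=m_{A_2,X\ot A_1}$ of $A_2\ot X\ot A_1$. By Proposition~\ref{projector} for $\E_2$,
\begin{equation}\label{first}
\Tr^l_{A_2}(f)=|G_2|\,\pi_2(X\ot A_1).
\end{equation}
Let $p:=\pi_1(A_2)$, the projector onto $B_2$. By \eqref{hex2} and Proposition~\ref{projector} for $\E_1$,
\begin{equation}\label{second}
\begin{split}
\Tr^r_{A_1}(f)&=|G_1|\,c_{X,A_2}(\id_X\ot p)\,c_{A_2,X}\\
&=|G_1|\,m_{A_2,X}(p\ot\id_X)=|G_1|\,p\ot\id_X,
\end{split}
\end{equation}
where the last equality holds because $X$ centralizes the image of $p$. Apply $\Tr^r_{A_1}$ to \eqref{first} and $\Tr^l_{A_2}$ to \eqref{second}. The results agree, and the trace of $p$ is $\dim B_2$. This proves \eqref{retraction}.

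By the definition of $\Tr^r_{A_1}$, the left side of \eqref{retraction} factors through $P_2(X\ot A_1)\ot A_1$. The right side is invertible, whence the last assertion.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $\E_1,\E_2$ be as in the theorem. We keep the notation of \S\ref{two} and put $\D:=\E_1'\cap\E_2'$. The algebras $B_1,B_2$ belong to $\D$ and centralize it. We will construct braided equivalences
\[
(\E_1')_{A_1}\xleftarrow{\ \sim\ }\D_{B_1}\simeq\D_{B_2}\xrightarrow{\ \sim\ }(\E_2')_{A_2}
\]
matching the groups $\Gamma_{\E_1}$, $\Gamma(\D,B_1)$, $\Gamma(\D,B_2)$, $\Gamma_{\E_2}$.

\subsection{The common subalgebra}

\begin{lemma}\label{common}
One has $B_2\in\E_1$ and $B_1\in\E_2$. The algebras $B_1$ and $B_2$ are isomorphic.
\end{lemma}

\begin{proof}
The subcategory $\F:=\E_2\cap\E_1'$ is Tannakian and centralizes $\E_1$. By Lemma~\ref{join}, $\E_1\vee\F$ is a Tannakian subcategory of $\E_1\vee\E_2$. By maximality it equals $\E_1$, so $B_2\in\F\subset\E_1$.

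Lemma~\ref{regular}(iii) now provides a homomorphism $B_2\to A_1$. It factors through $B_1$, because $B_2\in\E_2\subset\E_2'$. Symmetrically, $B_1\in\E_2$ and there is a homomorphism $B_1\to B_2$. By Lemma~\ref{regular}(iv), the two composites $B_j\to B_j$ are injective, and hence invertible.
\end{proof}

\subsection{Extension from $B_1$ to $A_1$}\label{extension}

\begin{proposition}\label{equivalence}
The braided tensor functor
\[
T:\D_{B_1}\to(\E_1')_{A_1},\qquad N\mapsto N\ot_{B_1}A_1,
\]
is an equivalence, and it conjugates $\Gamma(\D,B_1)$ onto $\Gamma_{\E_1}$.
\end{proposition}

\begin{proof}
{\em Full faithfulness.} For $N\in\D_{B_1}$, apply the exact functor $P_2$ to the coequalizer
\[
N\ot B_1\ot A_1\rightrightarrows N\ot A_1\to T(N).
\]
By Corollary~\ref{linear}, this replaces $A_1$ by $B_1$ in the first two terms. So the adjunction unit $N=N\ot_{B_1}B_1\to T(N)$ is an isomorphism onto $P_2(T(N))$. Any morphism from an object of $\D$ to $T(N)$ factors through this subobject. Hence for $M\in\D_{B_1}$
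\[
\Hom_{A_1}(T(M),T(N))=\Hom_{B_1}(M,T(N))=\Hom_{B_1}(M,N).
\]

{\em Essential surjectivity.} Let $M\in(\E_1')_{A_1}$. The object $Y:=P_2(M\ot A_1)$ lies in $\D$, since $M\ot A_1\in\E_1'$. By Lemma~\ref{common}, $M$ centralizes $B_2$, so by Proposition~\ref{key} it is a direct summand of $Y\ot A_1$ in $\C$. By Lemma~\ref{regular}(ii) and (i), the module $M$ is therefore a direct summand of the free module
\[
(Y\ot A_1)\ot A_1\simeq(Y\ot A_1)^{\oplus|G_1|}\simeq T\bigl((Y\ot B_1)^{\oplus|G_1|}\bigr).
\]
Since $T$ is fully faithful and idempotents split in $\D_{B_1}$, it follows that $M$ lies in the essential image of $T$.

{\em The groups.} For $g\in G_1$, the automorphism $r_g$ of $A_1$ restricts to an automorphism $\sigma_g$ of $B_1=P_2(A_1)$. By Lemma~\ref{regular}(iv), all automorphisms of the algebra $B_1$ arise in this way. If $\iota:B_1\to A_1$ is the inclusion, then $r_g\iota=\iota\sigma_g$. By \S\ref{scalars}, this gives an isomorphism of tensor functors $(r_g)_*\,T\simeq T\,(\sigma_g)_*$. Thus $T$ conjugates $\Gamma(\D,B_1)$ onto $\Gamma_{\E_1}$.
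\end{proof}

\subsection{End of the proof}

The hypotheses are symmetric in $\E_1$ and $\E_2$. So for $j=1,2$, Proposition~\ref{equivalence} shows that the pair $(\E_j'\bt_{\E_j}\Vect,\Gamma_{\E_j})$ is equivalent to $(\D_{B_j},\Gamma(\D,B_j))$. The latter two pairs are equivalent to each other, because $B_1\simeq B_2$ by Lemma~\ref{common}. This proves Theorem~\ref{main}.\hfill\qedsymbol

\begin{thebibliography}{DGNO}

\bibitem[Br]{Br} A.~Brugui\`eres,
\textit{Cat\'egories pr\'emodulaires, modularisations et invariants des vari\'et\'es de dimension $3$},
Math. Ann. \textbf{316} (2000), 215--236.

\bibitem[De1]{De1} P.~Deligne,
\textit{Cat\'egories tannakiennes},
The Grothendieck Festschrift, Vol.~II, Birkh\"auser, 1990, 111--195.

\bibitem[De2]{De2} P.~Deligne,
\textit{Cat\'egories tensorielles},
Mosc. Math. J. \textbf{2} (2002), 227--248.

\bibitem[DM]{DM} P.~Deligne, J.~S.~Milne,
\textit{Tannakian categories},
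Lecture Notes in Math. \textbf{900}, Springer, 1982, 101--228.

\bibitem[DGNO]{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych, V.~Ostrik,
\textit{On braided fusion categories I},
Selecta Math. (N.S.) \textbf{16} (2010), 1--119; arXiv:0906.0620.

\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych, V.~Ostrik,
\textit{On fusion categories},
Ann. of Math. \textbf{162} (2005), 581--642.

\bibitem[FFRS]{FFRS} J.~Fr\"ohlich, J.~Fuchs, I.~Runkel, C.~Schweigert,
\textit{Correspondences of ribbon categories},
Adv. Math. \textbf{199} (2006), 192--329; arXiv:math/0309465.

\bibitem[GN]{GN} J.~Green, D.~Nikshych,
\textit{The Tannakian radical and the mantle of a braided fusion category},
arXiv:2412.16722.

\bibitem[Gr]{Gr} J.~Greenough,
\textit{Galois extensions of \'etale algebras in braided fusion categories},
arXiv:2612.18585.

\bibitem[Ly]{Ly} V.~Lyubashenko,
\textit{Modular transformations for tensor categories},
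J. Pure Appl. Algebra \textbf{98} (1995), 279--327.

\bibitem[Mu1]{Mu1} M.~M\"uger,
\textit{Galois theory for braided tensor categories and the modular closure},
Adv. Math. \textbf{150} (2000), 151--201.

\bibitem[Mu2]{Mu2} M.~M\"uger,
\textit{On the structure of modular categories},
Proc. London Math. Soc. \textbf{87} (2003), 291--308; arXiv:math/0201017.

\bibitem[Na]{Na} S.~Natale,
\textit{The core of a weakly group-theoretical braided fusion category},
arXiv:1704.03523.

\bibitem[P]{P} B.~Pareigis,
\textit{On braiding and dyslexia},
J. Algebra \textbf{171} (1995), 413--425.

\bibitem[Sh]{Sh} K.~Shimizu,
\textit{Non-degeneracy conditions for braided finite tensor categories},
Adv. Math. \textbf{355} (2019), 106778; arXiv:1602.06534.

\end{thebibliography}

\end{document}
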